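\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\tl}{\tilde\ell}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title[Concentration on curves: a short construction]
{A short construction of solutions concentrating on curves
for a two dimensional Gross--Pitaevskii model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duan, Wei and Yang on normalized solutions
of the planar Gross--Pitaevskii equation that concentrate along closed curves of
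possibly unbounded length. A Liouville substitution in the normal variable removes the
first order error, and the resonance is treated by averaging. No correction terms are
needed, and the solution comes from one contraction. The restriction
$\varrho>\frac13+\frac43\alpha$ on the exponents is relaxed to $\varrho>\alpha$.
We assume a bound on the third normal derivative of the potential. The original proof
uses such a bound without listing it, and an example shows that the theorem is false if
it is omitted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The constrained problem}
Standing waves of unit mass and frequency $\lambda$ for an attractive Bose--Einstein
condensate in a trap $W$ are described by
\begin{equation}\label{GP}
-\Delta\tilde u+W\tilde u-a\tilde u^3=\lambda\tilde u\quad\text{in }\R^2,
\qquad \int_{\R^2}\tilde u^2=1 .
\end{equation}
For $\lambda<0$ put $\e^2=-1/\lambda$, $u=\e\sqrt a\,\tilde u$ and $V=1+\e^2W$.
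Then \eqref{GP} becomes
\begin{equation}\label{eq}
\mathcal S(u):=\e^2\Delta u-Vu+u^3=0\quad\text{in }\R^2,\qquad \int_{\R^2}u^2=a\e^2 .
\end{equation}
P.~Luo, S.~Peng, J.~Wei and S.~Yan \cite{LPWY} studied solutions that concentrate at
points as $\e\to0$. For radial $W$, Q.~Guo, S.~Tian and Y.~Zhou \cite{GTZ} found
solutions concentrating on large circles. L.~Duan, S.~Wei and J.~Yang \cite{DWY} removed
the symmetry and obtained concentration on closed curves $\Gamma_\e$ whose length may
tend to infinity. Their existence theorem is the subject of this paper.

\subsection{The related singular perturbation problem}
For the equation $\e^2\Delta u-Vu+u^p=0$ with $V$ fixed, A.~Ambrosetti, A.~Malchiodi and
W.-M.~Ni \cite{AMN} constructed solutions concentrating on spheres. They conjectured
that the same happens on non-degenerate critical submanifolds of a weighted volume.
M.~del Pino, M.~Kowalczyk and J.~Wei \cite{dPKW} proved this for planar curves, and
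higher dimensions were treated in \cite{WWY,MSY}.

The proof in \cite{DWY} follows the scheme of \cite{dPKW}, as do the recent extensions
\cite{DWY2,DG}. One improves the one dimensional profile by successive correction terms,
solves a projected problem, computes the projections of all the resulting errors, and
then solves a reduced system. Most of the work comes from the correction terms.
We show how to do without them.

\section{Main results}

Throughout, $\e$ ranges over a set accumulating at $0$, and $C,c$ are positive constants
independent of $\e$. The first two assumptions are those of \cite{DWY}.

\smallskip\noindent{\bf(A1).}
{\it $\Gamma_\e$ is a smooth simple closed curve of length $\ell$, with arclength
parametrization $\gamma(\theta)$, outer normal $\nu$ and curvature $\kappa$, and
$|\kappa|,|\kappa'|\le C_0$. For a fixed $M_0<1/C_0$, the Fermi coordinates
$y=\gamma(\theta)+t\nu(\theta)$ parametrize the tube $\{|t|<M_0\}$ one-to-one.}

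\smallskip\noindent{\bf(A2).}
{\it $W$ is smooth and positive. With $\beta(\theta)=V(0,\theta)^{1/2}$ and some
$\varrho\in(0,1)$,
\begin{gather*}
\int_0^\ell\beta^2\dd\theta\le C\e^{\varrho-1},\qquad
|V_t|+|V_{tt}|\le C\beta^2\ \text{ in the tube},\\
|V_\theta|+|V_{\theta\theta}|+|V_{\theta\theta\theta}|+|V_{t\theta}|
+|V_{tt\theta}|+|V_{t\theta\theta}|\le C\beta^2\ \text{ at }t=0 .
\end{gather*}}

The profile is $U(x)=\sqrt2\operatorname{sech}x$, which solves $U_{xx}-U+U^3=0$.

\subsection{Necessary conditions}
For completeness we recover \cite[Theorem 2.2]{DWY}. The hypotheses made there give
\eqref{phi} with $O(\e^{\varrho+1/2})$ on the right.

\begin{theorem}\label{thm:nec}
Assume {\rm(A1)--(A2)}. Let $u_\e$ solve \eqref{eq}, and suppose that on a tube of fixed
width the function $\phi=u_\e-\beta U(\beta t/\e)$ satisfies
\begin{equation}\label{phi}
\|\phi\|_{L^2}+\|\phi_\theta\|_{L^2}+\e\|\phi_t\|_{L^2}=o(\e^{1/2}).
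\end{equation}
Then $\ell\ge2\pi/C_0$, $a\to+\infty$, and
$H:=\kappa+\frac32V_t(0,\cdot)/\beta^2$ tends to $0$ uniformly.
\end{theorem}

\subsection{Existence of concentrating solutions}
Set $\tl=\int_0^\ell\beta\dd\theta$ and $\lambda_*=3/(4\pi^2)$. The Jacobi operator of the
weighted length $\int V^{3/2}$ is
\[
\mathbb F g=(\beta^3g')'-\big[(V^{3/2})_{tt}(0,\theta)-2\beta^3\kappa^2\big]g .
\]
We assume the following.

\smallskip\noindent{\bf(A3).} {\it $|V_{ttt}|\le C\beta^2$ in the tube.}

\smallskip\noindent{\bf(B1).}
{\it $\Gamma_\e$ is stationary, that is $H\equiv0$, and every eigenvalue of the periodic
problem $\mathbb Fg=\Lambda\beta g$ satisfies $|\Lambda|\ge c\e^\alpha$.}

\smallskip\noindent{\bf(B2).}
{\it $|j^2\e^2/\tl^2-\lambda_*|\ge c\e/\tl$ for all $j\in\mathbb N$.}

\smallskip\noindent{\bf(B3).} {\it $0<\alpha<\varrho$.}

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and {\rm(B1)--(B3)}, and put $\delta=\e^{(\varrho-\alpha)/3}$.
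For $\e$ small, problem \eqref{eq} has a positive solution $u_\e\in H^1(\R^2)$, with $a$
satisfying
\begin{equation}\label{mass}
\frac{\e}{\tl}=\frac4a\big(1+O(\e^{2-\alpha})\big).
\end{equation}
It has the following properties.

\noindent$\clubsuit$ In the tube,
\begin{equation}\label{profile}
\big|u_\e-\beta U(\beta t/\e)\big|\le C\delta\beta\,\ee^{-\beta|t|/(2\e)}+C\e^6 .
\end{equation}
In particular $u_\e=\beta U(\beta t/\e)(1+o(1))$ uniformly for
$\beta|t|\le\e|\log\delta|$.

\noindent$\clubsuit$ With $d=\operatorname{dist}(y,\Gamma_\e)$,
\begin{equation}\label{decay}
u_\e(y)\le C\ee^{-d/(2\e)}
\end{equation}
whenever $d\ge\e$. If $\beta$ is uniformly bounded, \eqref{decay} holds on all of $\R^2$.
\end{theorem}

One can also prescribe $a$ instead of $\e$.

\begin{theorem}\label{thm:a}
Assume {\rm(A1)--(A3)}, {\rm(B1)} and {\rm(B3)} for all small $\e$, with $\Gamma_\e$
depending continuously on $\e$ in $C^1$. Fix $c>0$. For every large $a$ such that
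\begin{equation}\label{gapa}
\big|4/a-\sqrt{\lambda_*}/j\big|\ge c/j^2\quad\text{for all }j\ge1,
\end{equation}
problem \eqref{GP} has a positive solution $\tilde u=u_\e/(\e\sqrt a)$, $\lambda=-\e^{-2}$,
where $\e$ and $u_\e$ satisfy \eqref{mass}--\eqref{decay}.
\end{theorem}

\begin{remark}\label{rem}
These are Theorems 2.5 and 2.6 of \cite{DWY}. Condition (B3) is weaker than the
condition $\varrho>\frac13+\frac43\alpha$ imposed there. The other differences are as
follows.
\begin{enumerate}
\item[(i)] Assumption (A3) is not listed in \cite{DWY}, but the proof there uses bounds on
both $\e^2W_{ttt}$ and $\e^2W_{tttt}$; see the end of Section 3.2 of that paper.
Appendix \ref{app} shows that the statement is false if (A3) is simply dropped.
\item[(ii)] In \cite{DWY}, \eqref{decay} is stated on all of $\R^2$. Since
$u_\e\sim\sqrt2\,\beta$ on $\Gamma_\e$, this is possible only when $\beta$ is bounded, and
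in that case we prove it.
\item[(iii)] The neighbourhood on which the factor $1+o(1)$ is valid is not specified in
\cite{DWY}, whose estimates are additive. Estimate \eqref{profile} makes it precise.
\item[(iv)] Continuity of $\Gamma_\e$ is implicit in \cite[Theorem 2.6]{DWY}, where
\eqref{mass} is solved for $\e$.
\item[(v)] The numerator of $\lambda_*$ is the positive eigenvalue of
$\partial_x^2-1+3U^2$. It equals $3$ and is misprinted as $4$ in \cite{DWY}.
\end{enumerate}
\end{remark}

\subsection{Outline of the proof}
From \cite{dPKW} we keep the displacement of the curve, the amplitude of the unstable
mode and the inner--outer splitting. The weighted arclength is used as in \cite{DWY}.
Two devices replace the correction terms.

\smallskip\noindent$\clubsuit$
We substitute $u=(1+\kappa t)^{-1/3}v$ and change the normal variable accordingly. This is
the classical Liouville substitution, familiar from the uniqueness theory of radial
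solutions \cite{KL,SW}. On a stationary curve it makes $U$ a solution up to $O(\e^2)$, and
the Jacobi operator is then read off from three elementary integrals.

\smallskip\noindent$\clubsuit$
The amplitude oscillates with frequency $\sqrt3$, whereas the largest terms forcing it
have frequencies $0$ and $\pm2\sqrt3$. As in the classical method of averaging, one
integration by parts gains a factor $\e$. In the same way, the largest terms forcing the
displacement form an exact derivative.

\smallskip
All unknowns are then found together, by one contraction.
Section \ref{s:nec} proves Theorem \ref{thm:nec} and is not used afterwards.

\section{Preliminaries}

\subsection{Conventions}
Put $h=\e/\beta$, $b=\beta'/\beta$ and $J=1+\kappa t$. Since
$\int\kappa\dd\theta=2\pi$, we have $\ell\ge\ell_0:=2\pi/C_0$. By (A2), the functions $b$,
$\beta''/\beta$ and their first derivatives are bounded. So $\beta$ varies by a bounded
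factor on intervals of length $\ell_0$, and $\beta\le C\tl$. In Fermi coordinates,
\begin{equation}\label{fermi}
J\mathcal S(u)=\e^2(Ju_t)_t+\e^2(J^{-1}u_\theta)_\theta-JVu+Ju^3 .
\end{equation}
We shall use $\int U^2=4$, $\int U_x^2=\frac43$ and $\int U^4=\frac{16}3$.

From now on, except in Section \ref{s:nec} and the appendix, the hypotheses of
Theorem \ref{thm:main} are in force. Let
\[
z=\int_0^\theta\frac{\dd\theta}{h}\in\R/L\mathbb Z,\qquad L=\tl/\e,\qquad R=\log^2\e .
\]
A prime denotes $\mathrm d/\mathrm d\theta$ and a dot denotes
$\mathrm d/\mathrm dz=h\,\mathrm d/\mathrm d\theta$. Thus $\dot h=-bh^2$. From
$\tl\le C\e^{\varrho-1}$ we get
\begin{equation}\label{small}
\e^{2-\alpha}L\le C\delta^3,\qquad \e\le\delta^3,\qquad c\e^2\le h\le\e .
\end{equation}
Factoring the difference of squares shows that (B2) is equivalent, up to the value of
$c$, to
\begin{equation}\label{gap}
\operatorname{dist}\big(\sqrt3L/(2\pi),\mathbb Z\big)\ge c .
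\end{equation}

For functions of $z$, and for functions on the cylinder
$\mathfrak S=\R\times(\R/L\mathbb Z)$, we use the averaged norms
\[
\|f\|^2=\frac1L\int_0^Lf^2\dd z,\qquad
\|\psi\|_*^2=\frac1L\int_{\mathfrak S}\ee^{|x|}\psi^2\dd x\dd z,\qquad
\|\psi\|_{**}=\sum_{|\sigma|\le2}\|\partial^\sigma\psi\|_* .
\]
Note that $\int\beta f^2\dd\theta=\tl\|f\|^2$. The Sobolev and trace inequalities on unit
squares, together with $\e L^{1/2}\le C\delta^{3/2}$, give
\begin{equation}\label{sob}
\sup_{\mathfrak S}\ee^{|x|/2}|h\psi|+\sup_z\|\ee^{|x|/2}h\psi_x(\cdot,z)\|_{L^2(\R)}
\le C\delta^{3/2}\|\psi\|_{**}.
\end{equation}

We write $\ip\cdot\cdot$ for the product of $L^2(\R,\mathrm dx)$. Let $Z$ be the positive
multiple of $U^2$ with $\ip ZZ=1$. The operator $\partial_x^2-1+3U^2$ has the
eigenfunctions $Z$ and $U_x$, with eigenvalues $3$ and $0$, and its essential spectrum is
$(-\infty,-1]$. Since $U_x$ has exactly one zero, Sturm's theorem shows that the operator is
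negative definite on $\{Z,U_x\}^\perp$. Let $\Pi$ be the orthogonal projection onto this
space, applied for each $z$, and let
\[
\mathcal L=\partial_x^2+\partial_z^2-1+3U^2 .
\]

\subsection{The equation near the curve}
Put
\[
s=\int_0^tJ^{-1/3}\dd t,\qquad u=J^{-1/3}v,\qquad P=J^{2/3}V .
\]
Then $J^{2/3}=1+\frac23\kappa s$ and $Ju_t=J^{1/3}v_s-\frac\kappa3J^{-1/3}v$. On
differentiating again the terms in $v_s$ cancel, and \eqref{fermi} becomes
\begin{equation}\label{liou}
J\mathcal S(u)=\e^2v_{ss}-Pv+v^3+\frac{\e^2\kappa^2}9J^{-4/3}v
+\e^2\partial_\theta\big(J^{-1}\partial_\theta(J^{-1/3}v)\big),
\end{equation}
where $\partial_\theta$ is taken at fixed $t$. Stationarity says exactly that
$P_t(0,\theta)=0$. Hence, by Taylor's formula and (A2)--(A3),
\begin{equation}\label{P}
P=\beta^2(1+qs^2+\rho),\qquad q=\frac{V_{tt}(0,\theta)}{2\beta^2}-\frac59\kappa^2,\qquad
|\rho|+|s\rho_s|\le C|s|^3 .
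\end{equation}
This is the only use of (A3). By (A2) and the identity
$\kappa=-\frac32V_t(0,\cdot)/\beta^2$, the functions $q$, $q'$ and $\kappa''$ are bounded.
The same identity gives
\[
\mathcal Fg:=\beta^{-3}\mathbb Fg=g''+3bg'-3qg .
\]

Given a periodic displacement $g(\theta)$, set
\[
x=\frac{s-g}h,\qquad A=\beta J^{-1/3},\qquad (g_0,g_1,g_2)=\frac1h(g,g',g'').
\]
Then $g_0'=g_1+bg_0$ and $g_1'=g_2+bg_1$, and the area element satisfies
\begin{equation}\label{area}
A^2\dd y=\e^2\big(1+\tfrac23\kappa s\big)\dd x\dd z .
\end{equation}
The symbol $\OO(h^k)$ stands for $h^kf(x,\theta,g_0,g_1)$, where $f$ and its first
derivatives in $g_0,g_1$ are bounded by $C(1+|x|)^n$ for $|x|\le3R$ and $|g_0|,|g_1|\le1$.
Here $n$ is a fixed integer.

\begin{lemma}\label{lem:eq}
Let $|g_0|,|g_1|\le1$ and $w=w(x,z)$. For $|x|\le3R$,
\[
A^{-3}\mathcal S(Aw)=w_{xx}+w_{zz}-w+w^3+h\B_1w+h^2\B_2w+\B_3w,
\]
where
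\begin{align*}
\B_1&=-\tfrac43\kappa(x+g_0)\partial_z^2+2(bx-g_1)\partial_x\partial_z+3b\,\partial_z,\\
\B_2&=(bx-g_1)^2\partial_x^2
+\Big[\Big(\frac{\beta''}\beta+2b^2\Big)x-4bg_1-g_2\Big]\partial_x
+\frac{\beta''}\beta+\frac{\kappa^2}9-q(x+g_0)^2 .
\end{align*}
The remainder $\B_3w$ is a combination of $w_{zz},w_{xz},w_z$ with coefficients $\OO(h^2)$
and of $w,w_x,w_{xx},g_2w_x$ with coefficients $\OO(h^3)$.
\end{lemma}

\begin{proof}
Take $v=\beta w$ in \eqref{liou} and divide by $\beta^3=JA^3$. Since $s=h(x+g_0)$,
\eqref{P} shows that the first four terms give
\[
w_{xx}-w+w^3+h^2\big[\kappa^2/9-q(x+g_0)^2\big]w+\OO(h^3)w .
\]
Since $J_\theta,J_{\theta\theta}=\OO(h)$, the last term gives
\[
J^{-4/3}h^2w_{\theta\theta}+\big(2b+\OO(h)\big)h^2w_\theta
+\big(\beta''/\beta+\OO(h)\big)h^2w,
\]
and here $J^{-4/3}=1-\frac43\kappa h(x+g_0)+\OO(h^2)$. By the chain rule,
\begin{align*}
h^2w_\theta&=hw_z+h^2x_\theta w_x,\\
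h^2w_{\theta\theta}&=w_{zz}+2hx_\theta w_{xz}+bhw_z+h^2x_\theta^2w_{xx}
+h^2x_{\theta\theta}w_x .
\end{align*}
Finally $s_\theta,s_{\theta\theta}=\OO(h^2)$ at fixed $t$, so that
\[
x_\theta=bx-g_1+\OO(h),\qquad x_{\theta\theta}=(\beta''/\beta)x-2bg_1-g_2+\OO(h).
\]
Collecting powers of $h$ proves the lemma.
\end{proof}

Observe that $\B_1U=0$, so $U$ has no error of order $h$.

\section{Proof of Theorem \ref{thm:nec}}\label{s:nec}

We have seen that $\ell\ge\ell_0$. By \eqref{phi}, $a\e^2\ge c\e$, so $a\to+\infty$.

Let $|H|$ attain its maximum at $\theta_\e$, and put $B=\beta(\theta_\e)$. Take
$\xi=\varphi(\theta-\theta_\e)\chi(t)$, where $\varphi\ge0$ is a fixed bump function with small
support near $0$ and $\chi$ is a fixed cut-off equal to $1$ near $0$. Multiplying
\eqref{fermi} by $\xi u_t$ and integrating in $\mathrm dt\dd\theta$, we get
\[
\int\frac{\e^2}2(\kappa\xi-J\xi_t)u_t^2+\frac12(JV\xi)_tu^2-\frac14(J\xi)_tu^4
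=\e^2\int J^{-1}\xi_\theta u_\theta u_t-\frac12(J^{-1}\xi)_tu_\theta^2 .
\]
The right side is $O(\e^2B^2)$. Ladyzhenskaya's inequality
$\|f\|_{L^4}^4\le4\|f\|_{L^2}^2\|f_t\|_{L^2}\|f_\theta\|_{L^2}$, applied to a cut-off of
$\phi$, gives $\int\phi^4=o(\e)$ on the support of $\xi$. By this and \eqref{phi}, replacing
$u$ by $\beta U(\beta t/\e)$ on the left costs $o(\e B^3)$. The left side is therefore
\[
\e\int\varphi\beta^3\Big[\frac23\kappa+2\Big(\kappa+\frac{V_t(0,\theta)}{\beta^2}\Big)
-\frac43\kappa\Big]\dd\theta+o(\e B^3)
=\frac43\e\int\varphi\beta^3H\dd\theta+o(\e B^3).
\]
By (A1)--(A2), $|H'|\le C$. Hence
$\limsup|H(\theta_\e)|\le C\operatorname{diam}(\operatorname{supp}\varphi)$, and the right side
can be made arbitrarily small.\qed

\section{The ansatz and the gluing procedure}

Fix a smooth $\eta_0$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put
$\eta=\eta_0(s/(hR))$, which does not depend on $g$. We look for a solution
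\begin{equation}\label{ansatz}
u=\eta Aw+\omega,\qquad w(x,z)=U(x)+he(z)Z(x)+h^2\psi(x,z).
\end{equation}
The unknown is $X=(g,e,\psi,\omega)$, where $g,e\in H^2(\R/L\mathbb Z)$,
$\|\psi\|_{**}<\infty$ and $\omega\in H^1\cap L^\infty(\R^2)$. These form a Banach space with
the norm
\begin{align*}
\nm X={}&\|g_0\|_\infty+\|g_1\|_\infty+\|g_2\|
+\delta^{-1}\big(L\|g\|+\|e\|_\infty+\|\dot e\|_\infty\big)\\
&+\delta\big(\|(\ddot e+3e)/h\|+\|\psi\|_{**}\big)+\e^{-6}\|\omega\|_{H^1\cap L^\infty}.
\end{align*}
Let $\mathcal K$ be its closed unit ball.

To make each estimate only once, we use the following notation. If $F$ depends on
$X\in\mathcal K$ and $|\cdot|$ is a norm, then $|F|\preceq m$ means
\[
|F(X)|\le Cm\quad\text{and}\quad|F(X)-F(\tilde X)|\le Cm\,\nm{X-\tilde X}
\qquad\text{for all }X,\tilde X\in\mathcal K .
\]
Such bounds pass to sums, to linear images and, by H\"older's inequality, to products.
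For instance, \eqref{small} and \eqref{sob} give
\[
\|\ddot e\|\preceq\delta,\qquad \|\ee^{|x|/2}h\psi\|_\infty\preceq\delta^{1/2},\qquad
\|\ee^{|x|/2}w\|_\infty+\|w\|_{**}\preceq1 .
\]

The support of $\eta$ lies in $\{|x|\le3R\}$. Expanding the cube, we see that
$\mathcal S(u)=0$ follows from the inner and outer equations
\begin{gather}
A^{-3}\mathcal S(Aw)+3\eta A^{-1}w^2\omega=0\quad\text{for }|x|\le3R,\label{inner}\\
(V-\e^2\Delta)\omega=\mathcal N:=\omega^3+3\eta Aw\omega^2
+[\e^2\Delta,\eta](Aw)+(\eta^3-\eta)(Aw)^3\quad\text{in }\R^2 .\label{outer}
\end{gather}

\begin{lemma}\label{lem:err}
The left side of \eqref{inner} equals
$h^2\big[\mathcal L\psi+h^{-1}(\ddot e+3e)Z+Q+h\mathcal R\big]$, where
\begin{equation}\label{Q}
Q=\B_2U+3e^2UZ^2-\tfrac43\kappa(x+g_0)\ddot eZ+b\dot e(2xZ_x+Z)-2g_1\dot eZ_x .
\end{equation}
Extend $\mathcal R$ by zero to $|x|>3R$, and put $E=Q+h\mathcal R$ on $\mathfrak S$. Then
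\[
\|(1+|x|)^{-n}\mathcal R\|_*\preceq\delta^{-1},\qquad \|E\|_*\preceq1,\qquad
\|\mathcal N\|_{L^2(\R^2)}\preceq\e^{12}.
\]
Moreover $\|(1+|x|)^{-n}\mathcal R\|_*\le C(1+\|\psi\|_{**})$ on $\mathcal K$.
\end{lemma}

\begin{proof}
Insert \eqref{ansatz} in Lemma \ref{lem:eq}. We have $\B_1U=0$ and
\begin{align*}
\mathcal L(heZ)&=h(\ddot e+3e)Z-2bh^2\dot eZ+\OO(h^3)eZ,\\
w^3-U^3-3U^2(w-U)&=3h^2e^2UZ^2+h^3\big[6UZe\psi+3Uh\psi^2+(eZ+h\psi)^3\big].
\end{align*}
So the terms of order $h^2$, other than $\mathcal L\psi$, are
$\B_2U+(\B_1-2b\partial_z)(eZ)+3e^2UZ^2$. This is $Q$.

Apart from $3h^{-3}\eta A^{-1}w^2\omega$, every term of $\mathcal R$ is a product of a
coefficient $\OO(1)$, of at most two of the factors $e,\dot e,h\psi$, and of exactly one of
\[
Y,\qquad g_2Y,\qquad \ddot eY,\qquad \partial^\sigma\psi\ \ (|\sigma|\le2),\qquad hg_2\psi_x .
\]
Here $Y(x)$ is a fixed function with $|Y|\le C\ee^{-|x|}$. The factors $e,\dot e,h\psi$ are
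$\preceq1$ in $L^\infty$. In the norm $\|\cdot\|_*$, each of the five displayed quantities
is $\preceq\delta^{-1}$ and at most $C(1+\|\psi\|_{**})$. For the last one use \eqref{sob}.

In the term containing $\omega$, we have $h^{-3}A^{-1}\le C\e^{-6}$, and $\omega$ is evaluated
at $s=h(x+g_0)$. Changing $g_0$ to $\tilde g_0$ translates it in $x$. As
$\mathrm ds\dd\theta=h^2\dd x\dd z$, this changes it in $L^2(\mathrm dx\dd z)$ by at most
$C\|g_0-\tilde g_0\|_\infty\|\nabla\omega\|_{L^2(\R^2)}$. Hence that term is $\preceq1$, and the
bounds on $\mathcal R$ follow. Also $\|Q\|_*\preceq1$ and
$\|h\mathcal R\|_*\preceq\e R^n/\delta\le1$.

In $\mathcal N$ it is $w$ that is translated when $g$ changes. This costs one
$x$-derivative, which $\|w\|_{**}\preceq1$ provides. By \eqref{area},
$\|\eta Aw\|_{L^2(\R^2)}\preceq\e L^{1/2}\le1$, so the first two terms of $\mathcal N$ are
$\preceq\e^{12}$. The last two are supported in $|x|\ge R-1$. They involve only $w$ and its
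first derivatives, with coefficients bounded by a fixed power of $1/\e$. So they are
$\preceq\e^{-C}\ee^{-R/2}\le\e^{12}$.
\end{proof}

\section{The reduced system}

By Lemma \ref{lem:err}, equation \eqref{inner} holds if
$\mathcal L\psi+h^{-1}(\ddot e+3e)Z+E=0$ on $\mathfrak S$. For this it suffices that
\begin{equation}\label{three}
\mathcal L\psi=-\Pi E,\qquad \ddot e+3e=-h\ip EZ,\qquad \ip E{U_x}=0 .
\end{equation}
We compute the two projections. Below, $c_1,c_2,c_3$ are numerical constants whose values
do not matter.

\subsection{Projection on $U_x$}
The odd part of $\B_2U$ is
\[
-2bg_1xU_{xx}-(4bg_1+g_2)U_x-2qg_0xU .
\]
Since $\ip{xU_{xx}}{U_x}=-\frac23$, $\ip{U_x}{U_x}=\frac43$ and $\ip{xU}{U_x}=-2$, its product
with $U_x$ is $-\frac43(g_2+3bg_1-3qg_0)=-\frac43h^{-1}\mathcal Fg$. The other odd terms of
\eqref{Q} are multiples of $\kappa\ddot e\,xZ$ and $g_1\dot eZ_x$. So the third equation in
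\eqref{three} reads
\[
\mathcal Fg=h(c_1\kappa\ddot e+c_2g_1\dot e)+\tfrac34h^2\ip{\mathcal R}{U_x}.
\]
The first term on the right is a derivative up to $O(h^2)$. Precisely, the equation is
\begin{equation}\label{geq}
\mathcal Fg=h^2(r_0+r_1'),
\end{equation}
where
\[
r_1=c_1\kappa\dot e+c_2g_1e,\qquad
r_0=\tfrac34\ip{\mathcal R}{U_x}-c_1\kappa'\dot e-c_2(g_2+bg_1)e .
\]
By Lemma \ref{lem:err} and the definition of $\nm\cdot$,
\begin{equation}\label{r01}
\|r_0\|\preceq\delta^{-1},\qquad \|r_1\|_\infty+\|\dot r_1\|\preceq\delta .
\end{equation}

\subsection{Projection on $Z$}
Let $k=\ip{\B_2U}Z$. By parity $g_2$ drops out, so $k$ is a fixed polynomial in
$b,\beta''/\beta,\kappa,q,g_0,g_1$. Hence $\|k\|_\infty+\|k'\|\preceq1$. Since
$\ip{2xZ_x+Z}Z=0$, the second equation in \eqref{three} reads
\[
\ddot e+3e=-hk-c_3he^2+r,\qquad r:=\tfrac43\kappa g\ddot e-h^2\ip{\mathcal R}Z .
\]
Put $\zeta=\dot e+i\sqrt3\,e$. Then
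\begin{equation}\label{zeta}
\dot\zeta-i\sqrt3\,\zeta=\ddot e+3e,\qquad 12e^2=2|\zeta|^2-\zeta^2-\bar\zeta^2 .
\end{equation}
Sorting the terms by frequency, we obtain
\begin{equation}\label{eeq}
\ddot e+3e=k_{-2}+k_0+k_2+r,
\end{equation}
where $k_0=-hk-\frac{c_3}6h|\zeta|^2$ and $k_2=\overline{k_{-2}}=\frac{c_3}{12}h\zeta^2$.
We have $\|\zeta\|_\infty\preceq\delta$, $\|\dot\zeta-i\sqrt3\zeta\|\preceq\e/\delta$,
$\|\dot k\|\preceq\e$ and $|\dot h|\le C\e^2$. Therefore
$\|\dot k_j-ij\sqrt3k_j\|\preceq\e^2$ for $j=0,\pm2$. With $L^1=L^1(0,L)$, \eqref{small} now
gives
\begin{equation}\label{kj}
\|k_j\|_\infty+\|\dot k_j-ij\sqrt3k_j\|_{L^1}\preceq\delta^3,\qquad
\|r\|_{L^1}\preceq\delta^2 .
\end{equation}
For the second bound we used $\|g\ddot e\|_{L^1}\le L\|g\|\,\|\ddot e\|$ and
$\e^2L/\delta\le C\delta^2$.

\section{Solving the system}

\subsection{Linear problems}
In the next three lemmas the right-hand sides are given functions.

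\begin{lemma}\label{lem:g}
For periodic $r_0\in L^2$ and $r_1\in H^1$, equation \eqref{geq} has a unique periodic
solution. With $m=\|r_0\|+\|r_1\|_\infty$,
\[
\|g\|\le C\e^{2-\alpha}m,\qquad
L\|g\|+\|g_0\|_\infty+\|g_1\|_\infty\le C\delta^3m,\qquad
\|g_2\|\le C\delta^3m+\|\dot r_1\| .
\]
\end{lemma}

\begin{proof}
The operator $\beta^{-1}\mathbb F=\e^2h^{-2}\mathcal F$ is self-adjoint for the norm
$\|\cdot\|$. By (B1) it is invertible, with inverse of norm at most $C\e^{-\alpha}$.

Let $p(\theta)=\int_0^\infty\ee^{-\tau}r_1(\theta-\tau)\dd\tau$. Then $p'+p=r_1$, so
$|p|+|p'|\le3m$ and $p''=r_1'-p'$. Thus $f=g-h^2p$ satisfies
$\|h^{-2}\mathcal Ff\|\le Cm$, and so $\|f\|\le C\e^{2-\alpha}m$.

On an interval $I$ of length $\ell_0$ in $\theta$, we have
$\|f\|_{H^2(I)}\le C\|f\|_{L^2(I)}+C\|\mathcal Ff\|_{L^2(I)}$, and $\beta$ is comparable to a
constant. Squaring, weighting by $\beta$, summing and using Sobolev's inequality, we get
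\[
\sup\beta(f^2+f'^2)+\tl\,\|f''\|^2\le C\tl\,\e^{4-2\alpha}m^2 .
\]
Since $1/h=\beta/\e$ and $\beta\le C\tl$, it follows that
\[
\|f/h\|_\infty+\|f'/h\|_\infty+\|f''/h\|\le C\tl\,\e^{1-\alpha}m\le C\delta^3m .
\]
The remaining part $h^2p$ contributes $O(\e^2m)$ to $g$, $O(\e m)$ to $g_0$ and $g_1$, and
$\dot r_1+O(\e m)$ to $g_2$.
\end{proof}

\begin{lemma}\label{lem:e}
For periodic $r\in L^2$ and $k_j\in H^1$, equation \eqref{eeq} has a unique periodic
solution, and
\[
\|e\|_\infty+\|\dot e\|_\infty\le C\|r\|_{L^1}
+C\sum_{j=0,\pm2}\big(\|k_j\|_\infty+\|\dot k_j-ij\sqrt3k_j\|_{L^1}\big).
\]
The right-hand side of \eqref{eeq} is assumed to be real.
\end{lemma}

\begin{proof}
Existence and uniqueness follow from \eqref{gap}. By the first identity in \eqref{zeta},
\[
\big(\ee^{-i\sqrt3L}-1\big)\zeta(z)
=\int_0^L\ee^{-i\sqrt3\tau}(k_{-2}+k_0+k_2+r)(z+\tau)\dd\tau .
\]
The factor on the left is bounded away from $0$, again by \eqref{gap}. For each $j$ we have
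$j\ne1$ and
\[
i(j-1)\sqrt3\int_0^L\ee^{-i\sqrt3\tau}k_j\dd\tau
=\Big[\ee^{-i\sqrt3\tau}k_j\Big]_0^L
-\int_0^L\ee^{-i\sqrt3\tau}\big(\dot k_j-ij\sqrt3k_j\big)\dd\tau .
\]
This bounds $\|\zeta\|_\infty$ as claimed.
\end{proof}

\begin{lemma}\label{lem:psi}
{\rm(i)} If $\|f\|_*<\infty$, there is a unique $\psi=\Pi\psi\in H^2(\mathfrak S)$ with
$\mathcal L\psi=\Pi f$, and $\|\psi\|_{**}\le C\|f\|_*$.

{\rm(ii)} If $f\in L^2(\R^2)$, the equation $(V-\e^2\Delta)\omega=f$ has a unique solution of
finite energy, and $\|\omega\|_{H^1\cap L^\infty}\le C\e^{-1}\|f\|_{L^2}$.
\end{lemma}

\begin{proof}
(i) The operator $-\mathcal L$ commutes with $\Pi$ and is uniformly positive on its range.
This gives $\psi$, with $L^{-1/2}\|\psi\|_{L^2}\le C\|f\|_*$. Then
$(1-\partial_x^2-\partial_z^2)\psi=3U^2\psi-\Pi f$, and the right side is at most $C\|f\|_*$ in
the norm $\|\cdot\|_*$. For $|\tau|\le\frac12$, the symbol $1+(\xi_1+i\tau)^2+\xi_2^2$ has real
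part at least $\frac34+|\xi|^2$. Plancherel's theorem with the weights $\ee^{\pm x/2}$ gives the
estimate.

(ii) Since $V\ge1$, the Lax--Milgram theorem gives existence and the $H^1$ bound. By the
maximum principle $|\omega|\le(1-\e^2\Delta)^{-1}|f|$, and the kernel of this operator has $L^2$
norm $C/\e$.
\end{proof}

\subsection{The contraction}
For $X\in\mathcal K$, evaluate at $X$ the right sides of \eqref{geq}, of \eqref{eeq}, of
$\mathcal L\psi=-\Pi E$ and of \eqref{outer}. Let
$\mathcal TX=(\hat g,\hat e,\hat\psi,\hat\omega)$ be the solution of these four linear
problems. Combining the last three lemmas with \eqref{r01}, \eqref{kj} and
Lemma \ref{lem:err}, we find
\begin{gather*}
L\|\hat g\|+\|\hat g_0\|_\infty+\|\hat g_1\|_\infty\preceq\delta^2,\qquad
\|\hat g_2\|\preceq\delta,\qquad
\|\hat e\|_\infty+\|\dot{\hat e}\|_\infty\preceq\delta^2,\\
\|(\ddot{\hat e}+3\hat e)/h\|=\|\ip EZ\|\preceq1,\qquad
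\|\hat\psi\|_{**}\preceq1,\qquad
\|\hat\omega\|_{H^1\cap L^\infty}\preceq\e^{11}.
\end{gather*}
That is, $\nm{\mathcal TX}\preceq\delta$. So for small $\e$ the map $\mathcal T$ is a contraction
of $\mathcal K$, and its fixed point satisfies $\nm X\le C\delta$. In particular
$\|\psi\|_{**}\le C$. Hence $\|r_0\|\le C$ by the last assertion of Lemma \ref{lem:err}, and
Lemma \ref{lem:g} improves the bound on $g$. Altogether,
\begin{equation}\label{final}
\|g_0\|_\infty\le C\delta,\qquad \|g\|\le C\e^{2-\alpha},\qquad
\|(\ddot e+3e)/h\|+\|\psi\|_{**}\le C .
\end{equation}
By \eqref{sob}, $g_2w_x\in L^2$, so $\eta Aw\in H^2(\R^2)$. Thus $u_\e=u$, given by
\eqref{ansatz}, is a bounded finite energy solution of $\mathcal S(u)=0$. It is smooth by
elliptic regularity.

\subsection{Profile, positivity and decay}
On the support of $\eta$ we have $x=t/h+O(\delta)$, $A=\beta(1+O(\delta))$ and
$|w-U|\le Ch\ee^{-|x|/2}$. Where $\eta\ne1$ we have $\beta\ee^{-|t|/(2h)}\le\e^6$. Since
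$|\omega|\le\e^6$, this proves \eqref{profile}. Off the support of $\eta$, $|u|\le\e^6$.

Fix a large constant $K$. By \eqref{profile}, $u>0$ for $|t|\le Kh$. Everywhere else
$u^2\le V/2$, because $V\ge\beta^2/2$ on the support of $\eta$. Testing the equation with the
negative part $u_-$ gives $\int\e^2|\nabla u_-|^2+(V-u^2)u_-^2=0$. So $u\ge0$, and $u>0$ by the
strong maximum principle.

For $d\ge\e$ we have $\beta\ee^{-\beta d/(2\e)}\le C\ee^{-d/(2\e)}$, and so
$u\le C\ee^{-d/(2\e)}+C\e^6$. After enlarging $K$, we get $u\le\frac12$, and therefore
$\e^2\Delta u\ge\frac12u$, on $\{d\ge K\e\}$. Given a point $y$ of this set, take it as the
origin and consider the disc of radius $d-K\e$ around it. The function
$\Phi=\cosh\frac{y_1}{2\e}\cosh\frac{y_2}{2\e}$ satisfies $\e^2\Delta\Phi=\frac12\Phi$, and
$\Phi\ge\frac14\ee^{(d-K\e)/(2\e)}$ on the boundary of the disc. Comparison gives
$u(y)\le2\ee^{-(d-K\e)/(2\e)}$. This proves \eqref{decay} for $d\ge\e$. For $d\le\e$ we have
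$u\le C\beta$, which settles the case of bounded $\beta$.

\section{The mass constraint}

By \eqref{area} and \eqref{final}, and since $s=hx+g$,
\begin{align*}
a=\e^{-2}\int_{\R^2}u^2
&=\int_{\mathfrak S}\Big[U^2+\tfrac23\kappa(hx+g)U^2+2heUZ\Big]\dd x\dd z+O(\e^2L)\\
&=4L+O(L\|g\|)+2\ip UZ\int_0^Lhe\dd z+O(\e^2L).
\end{align*}
Integration by parts gives
$3\int he\dd z=\int\big[h(\ddot e+3e)+\dot h\dot e\big]\dd z=O(\e^2L)$. Hence
\begin{equation}\label{aL}
a=4L+O(\e^{2-\alpha}L)=4L+O(\delta^3).
\end{equation}
This is \eqref{mass}, and Theorem \ref{thm:main} is proved.\qed

\begin{proof}[Proof of Theorem \ref{thm:a}]
Take for $j$ in \eqref{gapa} the integer nearest to $\sqrt{\lambda_*}\,a/4$. Since
$\sqrt{\lambda_*}<\frac12$, we see that \eqref{gap} holds with constant $c/2$ whenever
$|L-a/4|\le c$. The function $L(\e)$ is continuous and tends to $\infty$ as $\e\to0$. So there is
an interval $I$ of values of $\e$ on which $L$ runs from $a/4+c$ to $a/4-c$ and stays between
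these values. As $L\le C\e^{-2}$, all $\e\in I$ are small when $a$ is large, and
Theorem \ref{thm:main} applies to them.

By stationarity, $\Gamma_\e$ is continuous in $\e$ together with all its derivatives. After
rescaling $z$ to have period $1$, the Banach space does not depend on $\e\in I$, its norm varies
continuously, and $\mathcal TX$ is continuous in $\e$ for fixed $X$. The contraction is uniform,
and its fixed point is interior to $\mathcal K$. Hence the fixed point, and with it
$\e^{-2}\int u_\e^2$, is continuous on $I$. By \eqref{aL} this quantity is $a+4c+o(1)$ at one end
of $I$ and $a-4c+o(1)$ at the other. It therefore equals $a$ for some $\e\in I$.
\end{proof}

\appendix
\section{Assumption (A3) cannot be omitted}\label{app}

Let $\Gamma_\e$ be a unit circle, so that $\kappa=1$ and $J=1+t$. Fix a smooth function
$\vartheta$ with $\vartheta(0)=0$, $\vartheta'(0)=1$ and $\vartheta=-1$ outside $[-1,1]$. With
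$\mu=\e^{3/2}$, define $V>1$ on the annulus $|t|<\frac12$ by
\[
P=J^{2/3}V=4+\mu\int_0^t\vartheta(\tau/\mu)\dd\tau .
\]
Then $\beta=2$, the derivatives $V_t$ and $V_{tt}$ are bounded, the circle is stationary, and
$\beta^{-1}\mathbb F=4\partial_\theta^2-\frac32$. So (A1), (A2) and (B1) hold for all
$\alpha,\varrho\in(0,1)$. Choose $\e_n\to0$ satisfying (B2). Place the corresponding annuli far
apart, set $W=(V-1)/\e_n^2$ on the $n$-th one, and extend $W$ smoothly and positively.

Curves for the other small values of $\e$ can be supplied by further annuli. Indeed, if
$J^{2/3}(1+W_0)=4+t^2$, then an annulus on which $W=\tilde\e^{-2}W_0$ contains a circle satisfying
(A1), (A2) and (B1) whenever $\e/\tilde\e$ is close to $1$, by the implicit function theorem.

Suppose that for $\e=\e_n$ there is a solution with $u\ge c$ for $|t|\le\e$ and
$|u|\le C\ee^{-cd/\e}$, as the existence theorem would give. By interior estimates, $u$ and
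$\nabla u$ are exponentially small at $|t|=\frac14$. Multiply \eqref{liou} by $2v_s$ and integrate
in $\mathrm ds\dd\theta$ over $|t|<\frac14$. Since $(J^{-4/3})_s=-\frac43J^{-2}$, we obtain
\[
\int P_sv^2=\frac43\e^2\int J^{-2}\Big(v_\theta^2-\frac{v^2}9\Big)+O(\ee^{-c/\e})\ge-C\e^3 .
\]
On the other hand, $P_s\le-c\mu$ for $|t|\ge\mu$, and $|P_s|\le C\mu$ everywhere. So the left side
is at most $-c\mu\e+C\mu^2=-c\e^{5/2}+C\e^3$. This is a contradiction for large $n$.

\end{document}
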